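\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathrm{V}(\mathbb{Z}G)}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The Subgroup Isomorphism Problem for $C_4\times C_2$]
{A short solution of the Subgroup Isomorphism Problem for $C_4\times C_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Margolis proved that a finite group $G$ has a subgroup isomorphic to
$C_4\times C_2$ whenever the group $\V$ of normalized units of its integral group
ring has one. His proof rests on the classification of the finite groups with
dihedral or semidihedral Sylow $2$-subgroups. We give an elementary proof which
uses one character, induced from a Sylow $2$-subgroup, and one congruence modulo
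$8$. The same character yields Margolis' theorem on groups with dihedral Sylow
$2$-subgroups, and Kimmerle's theorem on the Klein four group without the
Brauer--Suzuki Theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\V$ be the group of units of augmentation $1$
in $\Z G$. The question whether each finite subgroup of $\V$ is isomorphic to a
subgroup of $G$ goes back to G.~Higman's thesis \cite{Higman}. In this generality
the answer is no, by M.~Hertweck's counterexample to the isomorphism problem
\cite{HertweckIso}. One may however fix the subgroup and let $G$ vary.

\medskip
\noindent\textit{Subgroup Isomorphism Problem} \textbf{(SIP)}: Determine the
finite groups $U$ which embed in a finite group $G$ as soon as they embed in $\V$.
\medskip

Cyclic groups of prime power order have this property by work of Cohn and
Livingstone \cite{CL}. So does $C_p\times C_p$, by W.~Kimmerle \cite{KimmerleC2}
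for $p=2$ and by Hertweck \cite{HertweckCp} for odd primes $p$. Here $C_n$ is the
cyclic group of order $n$. Surveys can be found in \cite{KM,MdR}. The subject of
this note is the next case, which was settled by L.~Margolis.

\begin{theo}[{\cite[Theorem 1]{Margolis}}]\label{main}
Let $G$ be a finite group. If $C_4\times C_2$ embeds in $\V$, then it embeds
in $G$.
\end{theo}

The proof in \cite{Margolis}, the only one known to us, first lists the possible
Sylow $2$-subgroups of a counterexample. It then applies the Brauer--Suzuki
Theorem (through \cite{KimmerleSylow}), the classifications of Gorenstein--Walter
\cite{GW} and Alperin--Brauer--Gorenstein \cite{ABG}, and Weiss' theorem on
$p$-groups \cite{Weiss}. The families of groups which remain are treated one at a
time with ordinary and Brauer characters.

None of this is needed here. A Sylow $2$-subgroup $P$ of a counterexample has a
faithful representation $\rho$ of degree $2$ for which the character
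$\det(1+\rho)$ takes the values $4$, $0$ and $2$ on the elements of order $1$,
$2$ and $4$ respectively. We induce this character to $G$. As $P$ has odd index,
enough of this pattern survives, whatever the fusion in $G$ is, to show that the
average of the induced character over a subgroup $C_4\times C_2$ of $\V$ is not
an integer. Beyond elementary group and character theory we quote only the
Berman--Higman Theorem and the description of the $2$-groups with one involution.

A few more lines give the second theorem of \cite{Margolis}, again with no
classification.

\begin{theo}[{\cite[Theorem 2]{Margolis}}]\label{dihedral}
If the Sylow $2$-subgroups of a finite group $G$ are dihedral, then every finite
$2$-subgroup of $\V$ embeds in $G$.
\end{theo}

We also recover Kimmerle's result. It was originally deduced from the
Brauer--Suzuki Theorem, and Hertweck noted in \cite[\S 2]{HertweckCp} that he knew
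no proof avoiding that theorem.

\begin{prop}[\cite{KimmerleC2}]\label{klein}
Let $G$ be a finite group. If $C_2\times C_2$ embeds in $\V$, then it embeds
in $G$.
\end{prop}

Several ingredients are taken from earlier work. The idea of inducing from a Sylow
subgroup is Hertweck's, who used linear characters of a cyclic Sylow subgroup in
\cite[\S 3]{HertweckCp}. From \cite{Margolis} we keep the first step, which is to
determine the structure of $P$, and the last one, which is to average a character
over $C_4\times C_2$ with the help of a congruence of Cohn and Livingstone. The use
of real representations to exclude quaternion subgroups comes from
\cite[Example 7]{HertweckCp} and \cite{HHK}, and also appears in \cite{Margolis}.
What we add is the character of Lemma~\ref{character}, which replaces the whole
case analysis.

\section{Preliminaries}

We will use that a finite $2$-group with exactly one involution is cyclic or
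generalized quaternion \cite[5.3.7]{KS}. The first lemma is the part of
\cite[Lemma 4]{Margolis} that we need, with a direct proof.

\begin{lemma}\label{twogroups}
Let $P$ be a finite $2$-group which has an element of order $4$ but no subgroup
isomorphic to $C_4\times C_2$. Then $P$ has an element $z$ of order $4$ such that
$\langle z\rangle$ is normal in $P$ and $C_P(z)$ is cyclic. In particular
$[P:C_P(z)]\leq 2$, and the elements outside $C_P(z)$ invert $z$.
\end{lemma}

\begin{proof}
Let $H$ be minimal among the normal subgroups of $P$ containing an element of
order $4$, and let $z\in H$ have order $4$. By hypothesis $z^2$ is the only
involution in $C_P(z)$. So $C_P(z)$ is cyclic, because the centre of a generalized
quaternion group has order $2$.

As $P$ is a $2$-group, $H$ has a subgroup $E$ of index $2$ which is normal in $P$.
By minimality $E$ is elementary abelian, and it contains $z^2$. Hence
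$e\mapsto ee^z$ is an endomorphism of $E$ whose kernel and image both lie in
$C_E(z)=\langle z^2\rangle$, and so $|E|\leq 4$. Thus either
$H=\langle z\rangle$, or $H$ is non-abelian of order $8$ with more than one
involution and hence dihedral. In both cases $\langle z\rangle$ is the only cyclic
subgroup of order $4$ in $H$, so it is normal in $P$.
\end{proof}

For $u=\sum_{g\in G}u_gg\in\Z G$ and $x\in G$, the \emph{partial augmentation}
$\varepsilon_x(u)$ is the sum of the $u_g$ with $g$ in the conjugacy class $x^G$.
A representation of $G$ with character $\psi$ extends linearly to $\Z G$, and
\begin{equation}\label{value}
\psi(u)=\sum_{x^G}\varepsilon_x(u)\psi(x),
\end{equation}
the sum being over the conjugacy classes of $G$. In this way $\psi$ restricts to a
character of any finite subgroup $U$ of $\V$. In particular
\begin{equation}\label{average}
\frac{1}{|U|}\sum_{u\in U}\psi(u)\in\Z ,
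\end{equation}
since this number is the dimension of the space of fixed points of $U$.

The following three facts are well known. Part a) is the Berman--Higman Theorem
\cite[Proposition 1.5.1]{JdR}, part b) is a special case of a theorem of Hertweck
\cite[Theorem 2.3]{HertweckBrauer}, and part c) is due to Cohn and Livingstone
\cite[Theorem 4.1]{CL}. For completeness we include the standard arguments for b)
and c).

\begin{lemma}\label{augmentations}
Let $u\in\V$ have order $2^k>1$.
\begin{itemize}
\item[a)] $\varepsilon_1(u)=0$.
\item[b)] $\varepsilon_x(u)=0$ for every $2$-element $x\in G$ of order greater
than $2^k$.
\item[c)] The sum of the coefficients of $u$ at the elements of order $2^k$ is
odd. In particular $G$ has an element of order $2^k$.
\end{itemize}
\end{lemma}

\begin{proof}
b) Let $x$ have order $2q$, so that $u^q=1$. The linear map
$T\colon a\mapsto uax^{-1}$ of $\Z G$ has trace
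$\sum_{g\in G}u_{gxg^{-1}}=|C_G(x)|\,\varepsilon_x(u)$, and $T^q$ permutes the
basis $G$ in cycles of length $2$. Modulo $2$, therefore, $(T-1)^q=T^q-1$ has rank
$|G|/2$ and $(T-1)^{2q}=0$. A Jordan block of size $j\leq 2q$ contributes
$\max(j-q,0)$ to this rank, which is less than $j/2$ unless $j=2q$. So all blocks
have size $2q$, and there are $a_1,\dots,a_r\in\Z G$ such that the elements
$T^ia_l$, with $0\leq i<2q$ and $1\leq l\leq r$, form a basis modulo $2$. They
then form a basis of $\mathbb{Q}G$, which $T$ permutes without fixed points. Hence
$T$ has trace $0$.

c) For $a\in\Z G$ let $s_j(a)$ be the sum of the coefficients $a_g$ with
$g^{2^j}=1$. In $a^2=\sum_{g,h}a_ga_h\,gh$ the pairs $(g,h)$ and $(h,g)$
contribute equally to $s_j(a^2)$, since $gh$ and $hg$ are conjugate. Modulo $2$
only the pairs $(g,g)$ remain, and so $s_j(a^2)\equiv s_{j+1}(a)$. Thus
$s_j(u)\equiv s_0(u^{2^j})=\varepsilon_1(u^{2^j})\pmod 2$. The last number is $1$
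for $j=k$, and by a) it is $0$ for $j=k-1$. Hence $s_k(u)-s_{k-1}(u)$ is odd.
\end{proof}

\section{Proof of main results}

Throughout this section $P$ is a Sylow $2$-subgroup of $G$, and $m$ is the odd
number $[G:P]$. All three results come from the following character.

\begin{lemma}\label{character}
Let $\rho\colon P\to\operatorname{GL}(2,\mathbb{C})$ be a faithful representation
in which every element of order $4$ has trace $0$. Let $\psi$ be the character of
$G$ induced from
\[\varphi=1+\tr\rho+\det\rho .\]
Then $\psi(1)=4m$, and for $u\in\V$ we have
\[\psi(u)=0\ \text{ if $u$ has order $2$},\qquad
\psi(u)\in 2+4\Z\ \text{ if $u$ has order $4$}.\]
\end{lemma}

\begin{proof}
Clearly $\psi(1)=4m$. If $y\in P$ and $\rho(y)$ has eigenvalues $\alpha,\beta$,
then $\varphi(y)=(1+\alpha)(1+\beta)$. If $y$ has order $2$, one eigenvalue is
$-1$ and so $\varphi(y)=0$. If $y$ has order $4$, one eigenvalue is $\pm i$ and
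the other is its negative, so $\varphi(y)=2$.

For $x\in G$ the value $\psi(x)$ is the sum of the numbers $\varphi(g^{-1}xg)$
over the cosets $gP$ fixed by $x$. If $x$ is not a $2$-element, there are no such
cosets. If $x$ is a $2$-element, their number is odd, because $m$ is odd and the
other orbits of $\langle x\rangle$ on $G/P$ have even length. Therefore $\psi$
vanishes on involutions and outside the $2$-elements, and $\psi(x)\in 2+4\Z$ if
$x$ has order $4$.

Now let $u\in\V$ have order $2$ or $4$. By parts a) and b) of
Lemma~\ref{augmentations}, only the classes of elements of order $4$ can
contribute to \eqref{value}. If $u$ has order $2$, its partial augmentations at
these classes are $0$ by b), so $\psi(u)=0$. If $u$ has order $4$, their sum is
odd by c), so $\psi(u)\in 2+4\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\V$ has a subgroup
$U=\langle t\rangle\times\langle s\rangle\cong C_4\times C_2$ and that $G$ has no
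such subgroup. By Lemma~\ref{augmentations}\,c) there is an element of order $4$
in $P$. Choose $z\in P$ as in Lemma~\ref{twogroups}, and let $\lambda$ be a
faithful linear character of the cyclic group $C=C_P(z)$. Put
\[\rho=\lambda\oplus\lambda^{-1}\ \text{ if } P=C,\qquad
\rho=\operatorname{Ind}_C^P\lambda\ \text{ if } [P:C]=2 .\]
Then $\rho$ is faithful of degree $2$, and its trace vanishes outside $C$. The
elements of order $4$ in $C$ are $z$ and $z^{-1}$, and both have trace
$\lambda(z)+\lambda(z^{-1})=0$. So Lemma~\ref{character} applies.

The group $U$ consists of the identity, three involutions and the four elements
$t^{\pm1}$, $(st)^{\pm1}$ of order $4$. As $\psi(t)$ and $\psi(st)$ are real,
$\psi(t^{-1})=\psi(t)$ and $\psi((st)^{-1})=\psi(st)$. Hence
\[\sum_{u\in U}\psi(u)=4m+2\psi(t)+2\psi(st)\equiv 4+4+4\equiv 4\pmod 8 ,\]
which contradicts \eqref{average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dihedral}]
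We allow $P$ to be a Klein four group. Let $\rho$ be the faithful representation
of $P$ by rotations and reflections of the real plane. An element of order $4$
acts as a quarter turn, so Lemma~\ref{character} applies. Moreover $\psi$ is
afforded by a real representation of $G$, and hence of any subgroup of $\V$.

Let $U$ be a finite $2$-subgroup of $\V$. By Theorem~\ref{main} it contains no
$C_4\times C_2$. It contains no $C_2\times C_2\times C_2$, since $\psi$ would have
average $m/2$ on such a subgroup. Nor does it contain a quaternion group $Q_8$.
Indeed, the irreducible character of degree $2$ of $Q_8$ vanishes on the elements
of order $4$, so its multiplicity in $\psi$ would be $\frac18\cdot 2\cdot 4m=m$.
But this character has Schur index $2$ over $\mathbb{R}$, so it has even
multiplicity in every real representation.

If $U$ has no element of order $4$, it follows that $U$ is elementary abelian of
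order at most $4$, and so it embeds in $P$. Otherwise apply Lemma~\ref{twogroups}
to $U$, obtaining $z$ and the cyclic group $C=C_U(z)$. Let $y\in U\setminus C$.
Then $y$ inverts $z$ and centralizes $y^2\in C$. Thus
$z\notin\langle y^2\rangle$, which forces $y^2\in\{1,z^2\}$. If $y^2=z^2$, then
$\langle y,z\rangle\cong Q_8$. So all elements of $U\setminus C$ are involutions,
and $U$ is either $C$ or dihedral of order $2|C|$. By
Lemma~\ref{augmentations}\,c), $P$ has an element of order $|C|\geq4$. This element
is a rotation, and together with a reflection it generates a dihedral subgroup of
$P$ of order $2|C|$. Hence $U$ embeds in $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{klein}]
Suppose that $\V$ contains a Klein four group $U$ and that $G$ contains none. Then
$P$ has at most one involution, so it is cyclic or generalized quaternion. Thus it
embeds in the group $\operatorname{SU}(2)$ of elements of norm $1$ in the real
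quaternions $\mathbb{H}$. This embedding $\rho$ satisfies the hypothesis of
Lemma~\ref{character}, and $\varphi=2+\tr\rho$ is afforded by
$\mathbb{H}\oplus\mathbb{H}$. Here $P$ acts trivially on the first summand and by
left multiplication on the second, and $\mathbb{C}\subset\mathbb{H}$ acts on the
right. So $\psi$ is afforded by a right $\mathbb{H}$-vector space on which $G$,
and therefore $\Z G$, acts $\mathbb{H}$-linearly. The fixed points of $U$ form an
$\mathbb{H}$-subspace, whose complex dimension must be even. But this dimension is
$\frac14\sum_{u\in U}\psi(u)=m$, a contradiction.
\end{proof}

\end{document}
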